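\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand\pr{\noindent\textit{Proof} : }
\newcommand\Pic{\operatorname{Pic}}
\newcommand\NS{\operatorname{NS}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\LL{\mathbb{L}}
\renewcommand\P{\mathbb{P}}
\renewcommand\O{\mathcal{O}}

\begin{document}
\title{The nodes of an intersection of four quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nodal complete intersection of four quadrics in $\P^6$ has at most 48 nodes, so the canonical images found by Beauville are extremal. We show that the moduli stack of the extremal surfaces is smooth, compute its dimension at every point, and find two new components.
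\end{abstract}
\maketitle

\section{Introduction}

Beauville \cite{B2} obtained two families of complete intersections of four quadrics in $\P^6$ with 48 nodes, one from the surface of cuboids and one from the Schoen surfaces. In both the nodes form an even set, and the associated double cover is the canonical map of a surface with $q=4$. We prove that 48 is the largest possible number of nodes, and that other families reach it.

We work over $\CC$. Throughout, $\Sigma\subset\P^6$ is a complete intersection of four quadrics with $\nu$ nodes and no other singularity, and $\rho$ is the number of quadrics of rank 3 containing it.

\begin{thm}
$1)$ A surface $\Sigma$ with $\nu$ nodes exists if and only if $\nu\leq 48$.

$2)$ The moduli stack $\mathcal M_\nu$ of these surfaces is smooth, of dimension $48-\nu+\rho$ at $\Sigma$.

$3)$ Besides the two components containing Beauville's families, $\mathcal M_{48}$ has a component of dimension $3$ and one of dimension $5$. On the first the $48$ nodes form an even set, and $\Sigma$ is the image of the canonical map, of degree $2$, of a surface with $q=4$, $p_g=7$, $K^2=32$. On the second they do not form an even set.
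\end{thm}

We prove 2) in \S 2. It shows that a surface with 49 nodes would lie on a quadric of rank 3, and we derive a contradiction from this in \S\S 3 and 4. The new components are constructed in \S 5.

To our knowledge the best bound available so far was $\nu\leq 49$, given by Miyaoka's inequality $\nu\leq\frac29(3c_2-K^2)$ \cite{M}. We use the code of even sets, introduced for quintics in \cite{B1}. The argument of \S 2 adapts the Hodge-theoretic approach to nodal hypersurfaces (\cite{V}, \cite{DD}, \cite{D}). The double covers in 3) belong to a series constructed by Roulleau and Sarti \cite{RS}, after \cite{BT} and \cite{RRS}. What we add is the transversality which produces 48 nodes, and the position of these surfaces in the moduli space.

\section{The quadrics of rank 3}

Let $\P(W)\cong\P^3$ be the web of quadrics containing $\Sigma$. At a node $p$ exactly one quadric $Q_p$ of the web is singular, and its Hessian is nondegenerate on the smooth threefold germ cut out by three others. Conversely, the vertex of any quadric of the web meets $\Sigma$ only at nodes. Hence no quadric of the web has rank $\leq 2$, and the vertex of a quadric of rank 3 meets three other generators transversally, in 8 nodes. We call such a set of nodes an \emph{octad}. There are $\rho$ octads, and they are pairwise disjoint.

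The quadrics of rank 5 form a subset of dimension $\leq 1$ of $\P(W)$. Indeed, suppose that they fill a surface, and let $Q$ be a smooth point of it. The quadrics in the tangent plane at $Q$ contain the vertex of $Q$, which is a line. This line therefore meets $\Sigma$, and $Q$ is one of the finitely many $Q_p$, which is absurd.

Put $P=\P^3\times\P^6$. A basis $(Q_i)$ of $W$ gives a form $f=\sum\lambda_iQ_i(x)$ in the 112-dimensional space $\mathcal V=H^0(P,\O(1,2))$. The hypersurface $D=\{f=0\}$ is singular exactly at the points $(Q_p,p)$, which are ordinary double points. Let $\mathrm{ev}:\mathcal V\to\CC^\nu$ be the evaluation at these points.

\begin{prop}\label{ev}
The map $\mathrm{ev}$ has rank $\nu-\rho$.
\end{prop}
\pr An octad lies on three independent quadrics of a $\P^3$, so it imposes at most 7 conditions. Thus the rank is at most $\nu-\rho$.

Let $\ell$ be a general linear form on $\P^3$, and $\Pi\subset P$ its divisor; it avoids the nodes of $D$ and is transversal to $D$. Let $\LL$ be the rank one local system defined by $\sqrt{f\ell}$ on $U=P\smallsetminus(D\cup\Pi)$. Let $\tilde P$ be the blow-up of $P$ at the nodes of $D$, and $\tilde U\subset\tilde P$ the complement of the strict transform of $D\cup\Pi$. Then $\LL$ extends to $\tilde U$, and $\tilde U\smallsetminus U$ consists of $\nu$ copies $G_p$ of the complement of a smooth quadric in $\P^8$. The double cover of $G_p$ is an affine quadric, so the cohomology of $(G_p,\LL)$ is $\Q(-4)$, placed in degree 8. We get an exact sequence of mixed Hodge structures
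\begin{equation}\label{gysin}
H^9(U,\LL)\xrightarrow{\ \mathrm{res}\ }\Q(-5)^\nu\longrightarrow H^{10}(\tilde U,\LL)\ .
\end{equation}

We first bound the last term. The boundary of $\tilde U$ has normal crossings, with monodromy $-1$ around each component, so $H^{10}(\tilde U,\LL)=H^{10}_c(\tilde U,\LL)=H^{10}_c(U,\LL)$. Since the monodromy around $\Pi$ is $-1$, this is also $H^{10}(\CC^3\times\P^6,j_!\LL)$, where $j$ is the inclusion of $U$ in $P\smallsetminus\Pi=\CC^3\times\P^6$. Let $R^b$ be the $b$-th direct image of $j_!\LL$ on $\CC^3$. Its stalk at a quadric $Q$ of rank $r$ is the anti-invariant part of $H^b_c(\{x\in\CC^7\,|\,Q(x)=1\})$. This has dimension 1 if $r$ is odd and $b=13-r$, and is zero otherwise. So only $R^6,R^8,R^{10}$ occur, with supports of dimension at most $3,1,0$. By Artin vanishing, $H^a(\CC^3,R^b)=0$ when $a$ exceeds the dimension of the support. The Leray spectral sequence now gives $\dim H^{10}(\tilde U,\LL)\leq\rho$. By \eqref{gysin} and strictness, the restriction of res to $F^5H^9(U,\LL_\CC)$ has rank $\geq\nu-\rho$.

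A class in $F^5$ comes from the part of degree $\geq5$ of the logarithmic de Rham complex of $\LL$ on $\tilde P$. On $P^{\rm o}=P\smallsetminus\mathrm{Sing}(D)$ this part has terms $\Omega^i(\log(D+\Pi))(-1,-1)$. It is contained in the complex of meromorphic forms $\mathcal K^\bullet$ given by
\[\mathcal K^i=\Omega^i_P(\log\Pi)\otimes\O((i-4)D)\otimes\O(-1,-1)=\Omega^i_P(\log\Pi)(i-5,2i-9)\qquad(5\leq i\leq 9)\ .\]
Each $\mathcal K^i$ is a sum of sheaves $\O(i-5-a)\boxtimes\Omega^{i-a}_{\P^6}(2i-9)$ with $0\leq a\leq3$, so it has no higher cohomology on $P$ by Bott's theorem. Removing finitely many points does not change its cohomology in degree $\leq 7$. Hence $\mathbb H^9(P^{\rm o},\mathcal K^\bullet)$ is a quotient of $H^0(\mathcal K^9)=\mathcal V$.

Thus every class in $F^5$ is represented by a form $\varphi\,\Omega/(f^4\sqrt{f\ell})$, where $\varphi\in\mathcal V$ and $\Omega$ generates $H^0(K_P(4,7))$. This form has at most a simple pole along $G_p$, and its residue is $\varphi(Q_p,p)$ times a class independent of $\varphi$. Therefore ev has rank $\geq\nu-\rho$.\qed

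\begin{prop}\label{mod}
The stack $\mathcal M_\nu$ is smooth of dimension $48-\nu+\rho$ at $\Sigma$. In particular $\nu\leq 48+\rho$.
\end{prop}
\pr In an affine chart, a form $f'\in\mathcal V$ close to $f$ has a unique critical point near $(Q_p,p)$. Let $c_p(f')$ be the critical value. The nodes of the surface defined by $f'$ correspond to the $c_p$ which vanish at $f'$, and $dc_p$ is the evaluation at $(Q_p,p)$. By Proposition \ref{ev} we can omit one point from each octad so that the other $\nu-\rho$ functions $c_p$ are part of a coordinate system.

Let $Q\in\P(W)$ have rank 3. The quadrics of rank 3 have codimension 10, so the forms $f'$ whose web contains one near $Q$ make up a germ of codimension $\leq 7$. The eight functions $c_p$ of the octad of $Q$ vanish on this germ. It is therefore equal to the smooth germ defined by the seven functions we kept, and the eighth equation is redundant.

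So the forms with $\nu$ nodes make up a manifold of dimension $112-\nu+\rho$ near $f$. The stack $\mathcal M_\nu$ is its quotient by the group $(GL_4\times GL_7)/\CC^*$, of dimension 64. The stabilizers are finite because $\Sigma$ is of general type.\qed

\section{Even sets of nodes}

Let $S$ be the minimal resolution of $\Sigma$ and $H=K_S$ the hyperplane class. The surface $S$ is diffeomorphic to a smooth intersection of four quadrics. It is simply connected, with $H^2=16$, $\chi(\O_S)=8$, $c_2=80$ and signature $-48$.

We will use two facts on lines. A line meeting $\Sigma$ in three points lies in $\Sigma$, so \emph{no trisecant passes through a general point of} $\Sigma$. Also \emph{a line contains at most four nodes}, because the maximal minors of the Jacobian matrix are quartics.

For a set $w$ of nodes, let $E_w$ be the sum of the exceptional curves $E_p$, $p\in w$. The set $w$ is \emph{even} if $E_w$ is divisible by 2 in $\Pic(S)$. A set $h$ is \emph{half-even} if $H-E_h=2L_h$ for some $L_h\in\Pic(S)$. Riemann--Roch gives
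\[\chi(H-\tfrac12E_w)=8-\tfrac14|w|\quad,\quad\chi(L_h)=6-\tfrac14|h|\ .\]
In particular 4 divides $|w|$. The even sets form a vector space $\mathcal C$ over $\F_2$ for the symmetric difference, which we denote by $+$. The $E_p$ span an isotropic subspace of $H^2(S,\F_2)\cong\F_2^{78}$, so as in \cite{B1}
\begin{equation}\label{dim}
\dim\mathcal C\geq\nu-39\ .
\end{equation}

\begin{lem}\label{half}
Octads are half-even. If $h$ is half-even, then $8$ divides $|h|$; if moreover $|h|\leq8$ or $h^0(L_h)\geq 2$, then $h$ is an octad.
\end{lem}
\pr Let $h$ be the octad of the quadric $xy=z^2$. The forms $x,y,z$ generate the ideal of $h$ in $\Sigma$, so they define a morphism from $S$ to a conic. Hence $H-E_h=2L_h$, where $L_h$ is the class of a fibre.

If $h$ is half-even and nonempty, $E_h$ is a characteristic class, represented by an embedded sphere (join the $E_p$ by tubes). By \cite{KM} its square $-2|h|$ is congruent to the signature modulo 16. So 8 divides $|h|$.

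We have $h^2(L_h)=h^0(L_h+E_h)=h^0(L_h)$, so $|h|\leq8$ implies $h^0(L_h)\geq2$. Given independent sections $s,t$ of $L_h$, the linear forms $s^2,st,t^2$ satisfy a quadratic relation of rank 3. If $h'$ is its octad, $|L_{h'}|$ contains the moving part of the pencil $\langle s,t\rangle$. So $\frac12(E_{h'}-E_h)$ is equivalent to an effective divisor. That divisor has degree 0, hence is an integral combination of the $E_p$, and $h=h'$.\qed

\medskip
Let $h_0$ be an octad and $w$ an even set; put $t=|w|$ and $j=|w\cap h_0|$. The set $h_0+w$ is half-even and has $t+8-2j$ elements. Hence
\begin{equation}\label{cong}
t\equiv 2j\pmod 8\ ;\quad\mbox{in particular $j$ is even.}
\end{equation}

\begin{prop}\label{min}
If $\rho>0$, a nonempty even set has at least $16$ elements.
\end{prop}
\pr Keep the above notation, assume $0<t\leq12$, and put $h=h_0+w$. This is not an octad, since distinct octads are disjoint. By Lemma \ref{half} we have $h^0(L_h)\leq1$ and $|h|\geq16$, so $(t,j)$ is $(12,2)$ or $(8,0)$.

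A general fibre $C$ of the pencil defined by $h_0$ is a smooth intersection of three quadrics in $\P^4$, that is, a canonical curve of genus 5. The curves $E_p$, $p\in h_0$, are sections of the pencil. Put $N=H-\frac12E_w$ and $\delta=\frac12E_{w|C}$. We have $h^2(N)=0$ and $N-C=L_h+E_{h_0\smallsetminus w}$, where the last term is a fixed part. Therefore
\[8-\tfrac t4\leq h^0(N)\leq h^0(L_h)+h^0(K_C-\delta)\leq 5-\tfrac j2+h^0(\delta)\ .\]
In both cases $\delta$ is effective. If $j=2$, then $\delta$ is a point whose double is equivalent to the sum of two distinct points; this is impossible as $C$ is not hyperelliptic. If $j=0$, then $\delta$ is trivial. The double cover of $S$ branched along $E_w$ then splits over the general fibre and over a section, so it is reducible, which is absurd.\qed

\section{The case of 49 nodes}

We begin with a topological lemma; $e$ denotes the Euler number. Let $Z$ be a point or a connected compact curve in a smooth surface, containing $n$ disjoint $(-2)$-curves $E_1,\dots,E_n$. Let $g$ be a holomorphic function near $Z$, vanishing on $Z$ and with no critical point outside $Z$. Let $T$ be a Milnor tube: it retracts onto $Z$, and $g$ makes $T\smallsetminus g^{-1}(0)$ a fibre bundle over a punctured disk, with fibre $M$. Put
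\[\delta(Z)=e(Z)-e(M)-2n\ .\]

\begin{lem}\label{top}
$a)$ If $g^{-1}(0)$ has a branch not contained in $Z$, then $M$ is connected and $\delta(Z)\geq0$. In case of equality the monodromy acts trivially on $H_1(M,\F_2)$.

$b)$ If $g$ is proper with connected fibres, then $\delta(Z)\geq-2$. If moreover some component of $\operatorname{div}(g)$ other than the $E_i$ has odd multiplicity, then $\delta(Z)\geq0$.
\end{lem}
\pr We use coefficients in $\F_2$. Let $r$ be the number of curves in $Z$, and $T'=T\smallsetminus\bigcup E_i$. In the exact sequence
\[H_2(T)\to\F_2^n\to H_1(T')\to H_1(T)\to0\]
the first map is the intersection with the $E_i$. It kills the $E_i$, so its rank is $\leq r-n$. Since $e(Z)=1-b_1(T)+r$, we get
\begin{equation}\label{euler}
e(Z)\geq 1+2n-b_1(T')\ .
\end{equation}
In case $a)$ the extra branch is reduced, so $M$ is connected. In both cases $H_1(T\smallsetminus g^{-1}(0))$ surjects onto $H_1(T')$, and its quotient by $H_1(M)$ is $\F_2$. This quotient is generated by the meridian of any component of odd multiplicity. Hence $b_1(T')\leq b_1(M)+1$, and $H_1(M)\to H_1(T')$ is surjective if there is such a component other than the $E_i$.

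In case $a)$ we have $e(M)=1-b_1(M)$, so $\delta(Z)\geq 0$. If equality holds, $H_1(M)\to H_1(T')$ is bijective; as this map is invariant under monodromy, $a)$ follows. In case $b)$ we have $e(M)=2-b_1(M)$, so $\delta(Z)\geq-2$. Under the additional hypothesis, $\operatorname{div}(g)$ lies in the kernel of $H_2(T)\to\F_2^n$ and is independent of the $E_i$. We then gain 1 in \eqref{euler} and 1 in the bound for $b_1(T')$.\qed

\medskip
\emph{Until Proposition \ref{48} we assume} $\nu=49$. Then $e(\Sigma)=31$, and $\rho>0$ by Proposition \ref{mod}.

Let $\Sigma\to\P^1$ be a morphism with connected fibres, $F$ a general fibre, and $\kappa=H\cdot F=-e(F)$. Since $K_F=\O_F(1)$ and canonical curves of genus 3 or 4 have a trisecant through each point, we have $\kappa\geq8$. Let $2G_1,\dots,2G_d$ be the fibres which are divisible by 2 as Weil divisors. Let $w_i$ be the set of nodes where $G_i$ is not Cartier, and $t_i=|w_i|$. We have $E_{w_i}\equiv F$ modulo 2, so $w_i\cup w_j$ is even for $i\neq j$. It is nonempty because $\Pic(S)$ has no torsion. By Proposition \ref{min},
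\begin{equation}\label{pair}
t_i+t_j\geq16\quad\mbox{and}\quad t_i+t_j\equiv0\pmod4\qquad(i\neq j)\ .
\end{equation}

\begin{lem}\label{fib}
We have $\sum t_i\geq34+(d-4)\kappa$. In particular $d\leq5$.
\end{lem}
\pr For a fibre $F_s$ containing $n_s$ nodes put $e_s=e(F_s)+\kappa$, so that $\sum e_s=31+2\kappa$. If $F_s$ is not divisible by 2, Lemma \ref{top}\,$b)$ applied on $S$ gives $e_s\geq n_s$.

If $F_s=2G_i$, make a local base change of order 2 and normalize. The resulting double cover is branched only at $w_i$. Its central fibre has Euler number $2e(F_s)-t_i$, contains $2(n_s-t_i)$ nodes, and has the same multiplicities as $G_i$. Lemma \ref{top}\,$b)$, applied on the resolution, gives $e_s\geq n_s+\frac12(\kappa-t_i)$, except that we must subtract 1 if $G_i$ is divisible by 2. In that case $t_i=0$, which happens at most once by \eqref{pair}. Summing, we get $31+2\kappa\geq48+\frac12(d\kappa-\sum t_i)$. The last assertion follows from $\sum t_i\leq49$.\qed

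\begin{prop}\label{big}
No even set has $32$, $36$, $40$ or $44$ elements.
\end{prop}
\pr Let $w$ be such a set, $t=|w|$, and $X\to\Sigma$ the double cover branched at $w$, with involution $\iota$. The surface $X$ has $98-2t$ nodes, $K_X$ is ample, and
\[K_X^2=32\ ,\quad e(X)=62-t\ ,\quad\chi(\O_X)=16-\tfrac t4\ .\]
Let $\tilde X$ be its minimal resolution, $V=H^0(\Omega^1_{\tilde X})$, $q=\dim V$, and $a:\tilde X\to A$ the Albanese map. The involution acts as $-1$ on $V$. The anti-invariant part of $H^2(X,\CC)$ has dimension $31-t+4q$, and its $(2,0)$ part has dimension $8-\frac t4+q$. The first number is at least twice the second, so
\[q\geq\tfrac t4-7\ .\]

A fibration $X\to B$ over a curve of genus $b\geq1$ is preserved by $\iota$, and induces a fibration $\Sigma\to B/\iota=\P^1$. The fibres over the $2b+2$ branch points are divisible by 2, and $w$ is the union of the corresponding $w_i$. By Lemma \ref{fib}, \emph{$X$ has no pencil of genus $\geq2$}. So $a$ is generically finite if $q\geq2$. Moreover, by the Castelnuovo--de Franchis theorem, the map $\wedge^2V\to H^0(\Sigma,\O(1))$ kills no nonzero decomposable element.

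Suppose $q\geq2$, and let $\omega\in V$ be general. A dimension count shows that $\omega$ has finitely many zeros outside the curves contracted by $a$. Let $Z$ be a connected component of a fibre of $a$. It is a point or a negative definite curve, so Lemma \ref{top}\,$a)$ applies to $Z$, to all the $(-2)$-curves in $Z$, and to the primitive $g$ of $\omega$ vanishing on $Z$. The index of the gradient field of $\operatorname{Re}\omega$ around $Z$ is $e(Z)-e(M)$. The Poincar\'e--Hopf formula therefore gives
\begin{equation}\label{PH}
\sum_Z\delta(Z)=e(\tilde X)-2(98-2t)=t-36\ ,\qquad\mbox{with }\delta(Z)\geq0\ .
\end{equation}
A zero of $\omega$ outside the contracted curves contributes its Milnor number, which is at least 1.

\smallskip
\emph{The case $t=44$.} Here $q\geq4$; take a subspace $V'\subset V$ of dimension 4. The kernel of $\wedge^2V'\to H^0(\O_\Sigma(1))$ is zero or is spanned by an indecomposable element. So the Pl\"ucker relation gives a quadric of rank 5 or 6 containing $\Sigma$, whose vertex is the common zero locus of $\wedge^2V'$. This vertex is a point or a line and meets $\Sigma$ in a finite set, hence in at most two points. But it contains the 5 nodes outside $w$, because a 1-form on $\CC^2$ invariant under $-1$ vanishes at the origin. This is a contradiction.

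\smallskip
\emph{The case $t\leq40$, $q\geq3$.} Take a general $V'\subset V$ of dimension 3. The net $\wedge^2V'$ defines a rational map $\gamma:X\dashrightarrow\P(V')$, which sends a point to the form vanishing there. It factors through $\Sigma$, and its image spans $\P(V')$.

We claim that $\gamma$ is dominant. Otherwise $X$ is covered by an irreducible family of curves $C$, along each of which the form $\gamma(C)$ vanishes. The abelian subvariety generated by $a(C)-a(C)$ does not depend on the general curve $C$, and all the forms $\gamma(C)$ restrict to zero on it. So all of $V'$ restricts to zero on every $C$, and $\wedge^2V'$ maps to zero, a contradiction.

The trace on $\P^2$ of a holomorphic 2-form is zero. So the points of a general fibre of $\Sigma\dashrightarrow\P(V')$ satisfy a linear relation in $\CC^7$ with nonzero coefficients. As they do not lie on a trisecant, there are at least 4 of them. Thus $\omega$ has at least 8 zeros outside the contracted curves, which contradicts \eqref{PH}. This disposes of $t=40$.

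\smallskip
\emph{The case $t=36$, $q=2$.} Now $a$ is surjective, all $\delta(Z)$ vanish, and $\omega$ has no zero outside the contracted curves. At a general point of a non-contracted ramification curve, a form vanishes if and only if it kills the tangent to the branch curve. So every branch curve has constant tangent direction, and is a translate of an elliptic curve.

We determine $a$ near a component $Z$ of a fibre. Choose linear coordinates $(x,y)$ centered at $a(Z)$ with $\omega=dx$. Contracting $Z$ gives a normal germ $U$, finite over $(\CC^2,0)$ and branched along lines through $0$ distinct from $x=0$. It extends to a cover of $\CC^2$ branched along these lines, and we may identify $M$ with the inverse image of the line $x=1$. The monodromy $\sigma$, obtained by lifting the homotheties $e^{i\theta}$, is an automorphism of the covering $M\to\CC$. Let $m$ be its order and $b$ the degree of $M/\sigma\to\CC$. Both $M$ and $M/\sigma$ have $b$ ends.

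If $Z$ is a point, then $e(M)=1$, so $M\cong\CC$. Conversely, if $M\cong\CC$, then $b=1$ and there is at most one branch line. In this case $U$ is smooth, and:

\smallskip
(i) $Z$ is a point, where $a$ has the form $(u,v)\mapsto(u,v^m)$.

\smallskip
Now let $Z$ be a curve, so that $U$ is singular and $e(M)\leq0$. Blow up the origin of $\CC^2$ and let $\hat U$ be the normalized pull-back of $U$. It is isomorphic to $(M\times\CC)/\mu_m$ over the chart $(x,y/x)$, and it is smooth elsewhere. Its exceptional curve $G$ is the smooth completion of $M/\sigma$, and $G^2=-b/m$.

We claim that $m\leq2$. By Lemma \ref{top}, $\sigma$ is trivial on $H_1(M,\F_2)$, so $\sigma^2$ is trivial on $H_1(M,\Z)$ by Minkowski's lemma. If $e(M)<0$, the Lefschetz formula gives $\sigma^2=1$. If $e(M)=0$, then $M\cong\CC^*$, $b=2$, and $\sigma$ acts freely; so $\hat U$ is smooth and $2/m$ is an integer.

Thus $\hat U$ has only nodes, say $k$ of them, with $k=0$ if $m=1$. On its minimal resolution the strict transform $\tilde G$ of $G$ has square $-(b+k)/m$. It is not a $(-1)$-curve, for then $k\leq1$ and $U$ would be smooth. So this resolution coincides with $\tilde X$ near $Z$. We have $e(Z)=e(G)+k$ and $e(M)=m(e(G)-b)-k$, so $\delta(Z)=0$ reads
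\[2n=b\quad\mbox{if }m=1\ ,\qquad 2n=2k+2\,(b+g(G)-1)\quad\mbox{if }m=2\ .\]
If $\tilde G$ is a $(-2)$-curve, then $k=0$ because the $(-2)$-curves of $\tilde X$ are disjoint. Hence $n=1$ and $b=2m$, which forces $m=1$. Otherwise $n=k$, which forces $m=2$, $b=1$ and $g(G)=0$. This leaves two possibilities:

\smallskip
(ii) $Z$ lies over a node of $X$, where $X\to A$ is the double cover branched along two lines;

(iii) $U$ is the double cover branched along an odd number $k$ of lines, and $Z$ lies over a smooth rational curve $G\subset X$ through $k$ nodes, with $G^2=-\frac12$.

\smallskip
Consider the canonical divisor of $dx\wedge dy$ on $X$. It contains each curve $G$ with multiplicity 3, since $a$ has the form $(s,\theta)\mapsto(s^2,s^2\theta)$ at a general point of $G$. By the local descriptions, its other components $R_i$ are smooth elliptic curves. If some $R_i$ had multiplicity $\mu\geq2$, all its points would be of type (i). We would get $K_X\cdot R_i=\mu R_i^2=-R_i^2$, hence $K_X\cdot R_i=0$, which is impossible. So $K_X=R+3\sum G$ with $R=\sum R_i$.

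Let $\alpha$ and $\beta$ be the numbers of nodes of types (ii) and (iii), so that $\alpha+\beta=26$. At each node two branches of $R+\sum G$ meet, with intersection number $\frac12$; there are no other intersections. By adjunction $(K_X+R_i)\cdot R_i$ is half the number of nodes on $R_i$. Hence
\[(K_X+R)\cdot R=2\alpha+\tfrac12\beta\ ,\qquad(K_X-R)\cdot R=\tfrac32\beta\ ,\qquad K_X\cdot G=\tfrac12(k-3)\ .\]
Thus $K_X\cdot R=26$, and $K_X^2=32$ gives $\sum K_X\cdot G=2$. The involution fixes no node of $X$ and $k$ is odd, so it preserves none of the curves $G$. There are therefore two such curves, with $K_X\cdot G=1$ and $k=5$. Their image in $\Sigma$ is a line through 5 nodes, a contradiction.

\smallskip
\emph{The case $t=32$.} By \eqref{PH} we must have $q=1$. The Albanese pencil gives a fibration of $\Sigma$ with $w=w_1\cup\dots\cup w_4$, and \eqref{pair} gives $t_1=\dots=t_4=8$. Lemma \ref{fib} implies $d=5$ and $t_5\geq10$, so $t_5$ is 12 or 16 by \eqref{pair}. Then $w_1\cup w_2\cup w_3\cup w_5$ is an even set with 36 or 40 elements, and we have just excluded these.\qed

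\medskip
We conclude with a divisibility argument in the spirit of Ward's bound \cite{W}; the octad makes it strong enough.

\begin{prop}\label{48}
The surface $\Sigma$ has at most $48$ nodes.
\end{prop}
\pr Miyaoka's inequality gives $\nu\leq\frac29(240-16)<50$, so assume $\nu=49$ and choose an octad $h_0$. For a set $I$ of nodes, let $\chi_I$ be the character $w\mapsto(-1)^{|w\cap I|}$ of $\mathcal C$. Consider the following functions on $\mathcal C$:
\[\xi(w)=44-2|w|\quad,\quad\varepsilon(w)=(-1)^{|w|/4}\quad,\quad\Phi=\xi^2-8\varepsilon\xi-48\ .\]
We have $\xi=\sum_p\chi_p-5$. By \eqref{cong}, $\varepsilon(w)=i^{|w\cap h_0|}$, that is, $\varepsilon=\prod_{p\in h_0}\frac{1+i}2(1-i\chi_p)$. Expanding and taking real parts gives
\[16\,\varepsilon=\sum_{I\subset h_0,\ |I|\ \rm even}(-1)^{|I|/2}\chi_I\ .\]
The terms indexed by $I$ and $h_0\smallsetminus I$ are equal, because $|w\cap h_0|$ is even. So $8\varepsilon$, and therefore $\Phi$, is an integral combination of characters. By \eqref{dim}, the sum $\sum_{w\in\mathcal C}\Phi(w)$ is divisible by $1024$.

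By Propositions \ref{min} and \ref{big}, a nonempty even set has $16,20,24,28$ or $48$ elements. The function $\Phi$ vanishes in the first four cases and equals $3072$ in the last one, while $\Phi(\varnothing)=1536$. So the sum is congruent to $512$ modulo $1024$, a contradiction.\qed

\section{Double covers of Kummer surfaces}

Let $Y$ be a K3 surface, and $H$ a class which maps it onto an intersection of three quadrics $\bar Y\subset\P^5$ with $n$ nodes. Let $B$ be the section of $\bar Y$ by a quadric $Q=0$. Assume that $B$ avoids the nodes of $\bar Y$, and has $n'$ nodes as its only singularities. The equation $z^2=Q$ then defines a surface $\Sigma\subset\P^6$ with $2n+n'$ nodes.

A quadric of rank 3 containing $\Sigma$ is of one of two kinds. If it involves $z$, it has the form $z^2-ll'$, and corresponds to a decomposition of $B$ into two hyperplane sections. If not, its octad lies over four nodes of $\bar Y$; so there are at most $n/4$ of this kind. By Lemma \ref{half}, each set $T$ of four nodes of $\bar Y$ with $H-E_T$ divisible by 2 gives an octad.

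Below $Y$ is the smooth Kummer surface of an abelian surface $A$, with exceptional curves $E_a$ indexed by the 2-torsion subgroup $A_2$. Recall that $E_T$ is divisible by 2 when $T$ is $A_2$ or an affine hyperplane of $A_2$ \cite{N}.

\medskip
Assume first that $\NS(A)$ is generated by a polarization $M$ of type $(1,10)$. Let $L\in\Pic(Y)$ be the class orthogonal to the $E_a$ which corresponds to $2M$. We use the following results of Roulleau and Sarti (\cite{RS}, \S 2, case $k=4$):

a) the class $2L-9E_0$ is that of a smooth rational curve $C$, disjoint from $E_a$ for $a\neq0$;

b) the class $H=L-4E_0$ maps $Y$ birationally onto an intersection of three quadrics with 15 nodes, the images of the $E_a$ for $a\neq0$.

Thus $B=C+E_0$ is a quadric section, and $C\cdot E_0=18$.

\begin{lem}\label{transv}
For suitable $(A,M)$ the curves $C$ and $E_0$ meet transversally.
\end{lem}
\pr Write $\mathbf e(z)=e^{2\pi iz}$. Let $A$ be the quotient of $\CC^2$ by the lattice spanned by $\Z^2$, $(\tau_1,\tau_2)$ and $10(\tau_2,\tau_3)$. For an odd function $c:\Z/10\to\CC$, put
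\[\theta_c(x,y)=\sum_{m\in\frac12+\Z,\ n\in\Z}(-1)^{m-\frac12}\,c_n\,\mathbf e\bigl(\tfrac12\tau_1m^2+\tau_2mn+\tfrac12\tau_3n^2+mx+ny\bigr)\ .\]
These even functions form a 4-dimensional space of sections of a line bundle $M$ of type $(1,10)$. Let $R\subset A_2$ be the subgroup generated by $(0,\frac12)$ and $(5\tau_2,5\tau_3)$. The functional equations show that $\theta_c$ has even multiplicity at the points of $R$, and odd multiplicity at the 12 other points of $A_2$. Up to an invertible factor, translation by the generators of $R$ replaces $c_n$ by $(-1)^nc_n$ and by $c_{n+5}$.

We claim that for $\tau$ in a nonempty open set, some $\theta_c$ has ordinary double points at the three nonzero points of $R$. As $\operatorname{Im}\tau_1\to\infty$, the function $\mathbf e(-\tau_1/8)\,\theta_c$ tends to
\[\mathbf e(\tfrac x2)\,\Theta(y+\eta)-\mathbf e(-\tfrac x2)\,\Theta(y-\eta)\ ,\quad\mbox{where }\eta=\tfrac12\tau_2\ ,\quad\Theta(y)=\sum c_n\,\mathbf e(\tfrac12\tau_3n^2+ny)\ .\]
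Here $\Theta$ is an arbitrary odd theta function of degree 10 on the elliptic curve $\CC/(\Z+10\tau_3\Z)$. Its divisor consists of the four 2-torsion points and three arbitrary pairs of opposite points. The limit vanishes at the point of $R$ with second coordinate $u$ if and only if $\Theta(u+\eta)=0$. For general $\eta$ our three conditions are therefore independent, and their solution has simple zeros at the points $u\pm\eta$. Move the point in question to the origin and write $\Theta(\eta+y)=\alpha y+\beta y^2+\cdots$, with $\alpha\neq0$. The limit is then $2\pi i\alpha\,xy+2\beta y^2+\cdots$, which has an ordinary double point. The claim follows by continuity.

Take $\tau$ very general in this open set, and let $\Gamma_0$ be the divisor of this $\theta_c$. Its direct image $\Gamma$ under multiplication by 2 is a symmetric divisor of class $4M$. The multiplicities $m_a$ of $\Gamma$ at the points of $A_2$ are even, and $m_0\geq12+6$. The corresponding curve on $Y$ has class $2L-\frac12\sum m_aE_a$. Since $C$ is the only effective divisor in its class, this curve is $C$, and $m_0=18$. So $\Gamma$ has 18 branches at $0$, each smooth and symmetric. Each of them gives a branch of $C$ transversal to $E_0$.\qed

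\begin{prop}\label{three}
For $(A,M)$ as in Lemma $\ref{transv}$, the surface $\Sigma$ has $48$ nodes and $\rho=3$. The nodes form an even set. The double cover $X$ branched along them has $q=4$, $p_g=7$, $K^2=32$, and $X\to\Sigma$ is its canonical map.
\end{prop}
\pr There are $30+18$ nodes. The curves $C$ and $E_0$ are not hyperplane sections, so $\rho\leq3$. The curve on $Y$ defined by $\Gamma_0$ shows that $L-E_{A_2\smallsetminus R}$ is divisible by 2. Hence so is $H-E_T$ for each of the three cosets $T\neq R$ of $R$, and $\rho=3$.

The pull-back of $E_{A_2}$ to $S$ is the sum of the 48 exceptional curves and of twice the ramification curve over $E_0$. So the nodes form an even set, and $X$ has $K^2=32$ and $\chi=4$. The map $X\to\bar Y$ is a $(\Z/2)^2$-cover. Its intermediate covers other than $\Sigma$ are birational to the double covers of $Y$ branched along $E_{A_2}$ and $C+E_{A_2\smallsetminus0}$. Both divisors consist of 16 disjoint rational curves, so both covers are birational to abelian surfaces \cite{N}. Thus $q(X)=4$ and $p_g(X)=7=p_g(S)$.\qed

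\medskip
For the last family, let $\phi:E\to E'$ be an isogeny of degree 2 between elliptic curves without complex multiplication, and $A=E\times E'$. Consider the elliptic curves
\[A^1=E\times0\ ,\quad A^2=0\times E'\ ,\quad A^3=\{(x,\phi(x))\}\ ,\quad A^4=\{(\hat\phi(y),y)\}\ .\]
We have $A^1\cdot A^3=A^2\cdot A^4=2$, and the four other intersection numbers are 1. The classes $A^1+A^3$ and $A^2+A^4$ have degree 2 on each $A^i$, and the $A^i$ generate $\NS(A)$. So they are equal to the same polarization $M$, with $M^2=4$, and every curve has even degree for $M$.

The translates of $A^i$ give an elliptic pencil $|F_i|$ on $Y$, and $F_i\cdot F_j=2A^i\cdot A^j$. The class $H=F_1+F_3=F_2+F_4$ corresponds to $2M$. It is nef, not divisible by 2, of square 8, and the only curves orthogonal to it are the $E_a$. The degree of any other curve is the $M$-degree of its inverse image in $A$, hence is even. A curve of degree 2 comes from a symmetric elliptic curve of $A$, by the index theorem, so it does not move. Thus $Y$ has no elliptic pencil of degree $\leq3$. By \cite{SD}, $H$ maps $Y$ onto an intersection of three quadrics with 16 nodes. We take $B=F_1+\dots+F_4$, with each $F_i$ general in its pencil.

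\begin{prop}\label{five}
The resulting surface $\Sigma$ has $48$ nodes and $\rho=5$. Its nodes do not form an even set.
\end{prop}
\pr The curve $B$ has $\sum_{i<j}F_i\cdot F_j=16$ nodes, so $\nu=32+16$. It splits in exactly one way into two hyperplane sections. Modulo 2, $F_i$ is congruent to $E_{T_i}$, where $T_i$ is any coset of $A^i\cap A_2$. The subgroups $A^1\cap A_2$ and $A^3\cap A_2$ have two common elements, so their symmetric difference is an affine plane of $A_2$. For each of its four translates $T$, the class $H-E_T$ is divisible by 2. Hence $\rho=1+4$.

Suppose that a double cover $X\to\Sigma$ branched exactly at the nodes exists. It is unique, so $X\to\bar Y$ is Galois of degree 4. Over a node of $B$ it has the form $(u,v)\mapsto(u^2,v^2)$. So its group is $(\Z/2)^2$, and the inertia groups of the two branches of $B$ are the two subgroups of order 2 other than $\mathrm{Gal}(X/\Sigma)$. This is impossible, since $F_1,F_2,F_3$ meet pairwise.\qed

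\medskip
We can now finish the proof of the Theorem. By Proposition \ref{mod}, the surfaces of Propositions \ref{three} and \ref{five} lie on components of $\mathcal M_{48}$ of dimension 3 and 5. The evenness of the set of nodes, and the invariants of the double cover, are constant on a component. Beauville's surfaces have an even set of nodes, and depend on 6 and 4 parameters (\cite{B2}, \cite{S}). So our two components are new, which proves 3).

It remains to realize every $\nu\leq48$. Start from the surface of Proposition \ref{three} and use the coordinates $c_p$ of the proof of Proposition \ref{mod}. We can keep or smooth, independently, each of the 3 octads and each of the 24 other nodes. Together with Proposition \ref{48} this proves 1).

\begin{rem}
Since octads are disjoint, every component of $\mathcal M_{48}$ has dimension $\leq6$. Beauville's deformations of the surface of cuboids are therefore dense in a component of maximal dimension. We have not determined all the components of $\mathcal M_{48}$; in particular we do not know whether it has isolated points.
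\end{rem}

\end{document}
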